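# Conversion at the Cost of the Shortest Valley

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proof assistants evaluate λ-terms in order to decide conversion, and two terms often meet long before either is normal. The natural cost of a conversion is then the length of the shortest *valley*, a pair of reductions to a common term. The known polynomial bounds refer instead to the cost of normalization, which can be arbitrarily larger.

This work studies when conversion can be established in time polynomial in the shortest valley. For call-by-value the answer is positive. We give a deterministic checker that covers closed terms, open terms, and strong evaluation in external position.

The answer changes when a valley may reduce inside subterms that can later be erased. For weak β-reduction, a polynomial checker exists if and only if P = NP, and hardness already holds for simply typed terms. The same equivalence holds for unrestricted strong call-by-value and for full β-reduction, when the height of the valley is added to its length. Along the way, we show that a *given* valley, following any strategy, can be verified in randomized time polynomial in its length and height.

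## 1 Introduction

This paper concerns the cost of *conversion*, the test of whether two λ-terms are equal up to β-reduction. Conversion is the reason why the kernel of a proof assistant contains an abstract machine.

Accattoli, Condoluci, Guerrieri, and Sacerdoti Coen [1] evaluate closed and open call-by-value (CbV) terms in time linear in the number of β-steps and in the size of the input. They present their work as a step towards the machines needed by proof assistants. Efficient strong machines have since been obtained [2, 5, 6], and shared normal forms can be compared in linear time [9]. Conversion is thus polynomial in the cost of *normalizing* both terms.

**Valleys.** Normalization is often far more work than conversion requires. Let $I=\lambda x.x$. The terms $f\,(I\,y)$ and $f\,y$ meet after one step. Yet $f\,y$ may diverge, or need a non-elementary number of steps even if simply typed [17].

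A *valley* between $t$ and $u$ is a pair of reductions $t\to^* s\leftarrow^* u$. Kernels look for short valleys heuristically. Faced with two applications, they either compare the components or reduce, and a wrong choice can be very expensive.

**This Paper.** We ask for a checker that is never more than polynomially slower than the best sequence of choices. Equivalently, we ask whether the length of the shortest valley is a reasonable cost model for conversion.

### 1.1 Content of the Paper

**The Call-by-Value Case.** Our first result is a checker that runs in time polynomial in the input and in the length of the shortest *external* CbV valley (Theorem 4.5). External evaluation contains closed and open CbV evaluation. It also enters the abstractions that can no longer be applied or passed to another abstraction. The checker is not given the valley, and the terms need not normalize.

**The Unrestricted Case.** Our second result is that the first cannot be extended to weak β-reduction, to unrestricted strong CbV, or to full β-reduction, unless P = NP (Theorem 5.1). Under the Exponential Time Hypothesis, time exponential in the length of the valley is necessary.

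Our third result locates the difficulty in the search. A given valley can be verified in randomized time polynomial in its length and in the height of its terms, whatever strategy it follows (Theorem 5.2). The lower bound is therefore an equivalence (Corollary 5.3).

| Steps allowed in the valley | Cost of a valley | Polynomial checker |
|---|---|---|
| closed, open, or external strong CbV | length | yes |
| weak β | length | iff P = NP |
| strong CbV, or full β | length + height | iff P = NP |

**What Is Left Open.** In the last line, hardness holds with or without the height. We prove the converse only with it. Sect. 6 explains the obstacle.

### 1.2 The Role of Erasure

In weak CbV, both components of an application are evaluated before it fires, so a pending redex is never erased. This lets the checker measure where a short valley must stop. If pending redexes can be erased, then the difference between $g(h(a))$ and $g(h(a'))$ may be removed by either $g$ or $h$. Composition then acts as a disjunction, and iterating it encodes satisfiability.

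### 1.3 Related Work

**Conversion by Normalization.** Grégoire and Leroy [12] check conversion by iterating open CbV evaluation under abstractions. External evaluation is a non-deterministic form of their scheme, and our contexts follow those of Accattoli, Condoluci, and Sacerdoti Coen [2]. Accattoli and Dal Lago [3] decide conversion in time polynomial in the lengths of the leftmost-outermost normalizations.

**Conversion by Search.** The closest work is Courant and Leroy's lazy concurrent checker [10]. It interleaves the available choices, and their bound on its running time is exponential in the size of the smallest convertibility proof. Their proofs are not literally our valleys, but Theorem 5.1 explains why an exponential is to be expected. To our knowledge, neither a polynomial bound nor a hardness result was known in terms of the shortest valley. Theorem 5.1 is analogous to the non-automatability of resolution [4], though its proof is much more elementary.

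**Techniques.** The data structure of Sect. 4 combines hash-consing, locally nameless syntax, and Wadsworth's idea of copying only the part of a body that depends on its bound variables [19]. The verifier of Sect. 5 traces origins of positions, in the sense of Bethke, Klop, and de Vrijer [7], and then applies Bogdanov and Wee's identity test [8]. Comparing terms by random linear evaluation goes back at least to Gulwani and Necula [13].

## 2 The Fireball Calculus and External Evaluation

We work with pure λ-terms up to α-equivalence. The size $|t|$ of a term is its number of nodes, and its *height* is the length of its longest branch. As in [1], values, inert terms, and fireballs are defined by

$$v ::= x\mid\lambda x.t\qquad\quad i ::= x\,f\mid i\,f\qquad\quad f ::= v\mid i .$$

The rule at top level is $(\lambda x.t)\,f\mapsto t\{x{\leftarrow}f\}$.

**Contexts.** A term is *rigid* if it has the form $x\,t_1\dots t_k$ with $k\ge 0$. Weak and external contexts are

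$$W ::= \langle\cdot\rangle\mid W\,t\mid t\,W\qquad\quad X ::= W\mid\lambda x.X\mid x\,t_1\dots X\dots t_k .$$

Weak evaluation $\to_w$ and external evaluation $\to_e$ are the closures of $\mapsto$ under these contexts. No evaluation order is imposed. A *root step* is a step in the empty context.

**Lemma 2.1** (Properties of evaluation).

1. *Harmony:* a term is $\to_w$-normal if and only if it is a fireball.
2. *Diamond:* for both $\to_w$ and $\to_e$, two different steps from the same term can be joined with one step on each side.
3. *Stability:* external reducts of abstractions are abstractions, and external reducts of rigid terms are rigid. An external step that is not weak applies only to an abstraction or to a rigid term.

By the diamond property, all maximal weak reductions from $t$ have the same length $\|t\|\in\mathbb N\cup\{\infty\}$ [18]. If it is finite, they all end in the same fireball $\hat t$. Moreover, $t\to_w t'$ implies $\|t\|=\|t'\|+1$.

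**Valleys and Checkers.** The *length* of a valley is the total number of steps on its two sides. Its *height* is the largest height of a term in it. A *checker* is a deterministic algorithm that takes two terms and accepts only if they are β-convertible. It may run forever on the pairs it does not accept. Throughout, $N$ is the total size of the two input terms.

## 3 Finding Valleys, Informally

Consider a weak valley of length at most $n$ between two applications. Each side makes some root steps, and afterwards works only inside the two components. If we knew the numbers of root steps, we could perform them and recur on the components. There are about $n^2$ possibilities, and trying them all at every level of the recursion takes exponential time.

**Time as a Signature.** Before each root step, the valley has normalized both components, so these normalizations take at most $n$ steps. Now look at the components left after the last root steps. They have common reducts within $n$ steps, so their normalization times on the two sides differ by at most $n$. There are two cases.

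- *The common reducts are cheap.* We can afford to finish evaluating the components on both sides. The results coincide, and no recursion is needed.
- *The common reducts are expensive.* On each side, these are then the first components that take more than $n$ steps. This identifies both numbers of root steps.

In neither case does the checker backtrack.

## 4 The Call-by-Value Case

### 4.1 The Checker

**Stages.** The *stages* of a term $t$ are defined as follows. The first is $t^0:=t$. Suppose that $t^i$ is an application $a\,b$.

- Its *cost* is $\|a\|+\|b\|$.
- If the cost is finite, its *evaluated form* is $\hat a\,\hat b$.
- If moreover $\hat a=\lambda x.s$, its *successor* is $t^{i+1}:=s\{x{\leftarrow}\hat b\}$.

In all other cases $t^i$ has no successor. A stage is *$n$-blocked* if it has no successor or its cost exceeds $n$.

**The Procedure.** For $n\ge1$, the procedure $\mathsf{Conv}_n(t,u)$ runs as follows.

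1. *Equality.* If $t=u$, accept.
2. *Look-ahead.* Compute the stages of $t$ of index at most $n$, stopping at the first $2n$-blocked one. Do the same for $u$. Accept if a computed stage of $t$ and a computed stage of $u$ both have cost at most $2n$ and have the same evaluated form.
3. *Selection.* Let $t'$ and $u'$ be the first $n$-blocked stages among those computed. Fail if either does not exist.
4. *Descent.* If $t'$ and $u'$ are the same variable, accept. If they are abstractions, call $\mathsf{Conv}_n$ on their bodies, opened with the same fresh variable. If they are applications, call it on the left components and on the right components, and accept if both calls do. Otherwise fail.

Evaluation of the components of a stage is interrupted after $2n$ steps, so each call performs $O(n^2)$ weak steps.

### 4.2 The Implementation Theorem

The correctness of the selection rests on the next lemma.

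**Lemma 4.1** (Stages of a valley). Let $t\to_e^* s\;{}_e^*\!\!\leftarrow u$ be a valley of length at most $n$, with $i$ root steps on the left and $j$ on the right.

1. *Factorization:* the left reduction consists of a weak reduction from $t$ to $t^i$, followed by a reduction without root steps. No earlier stage of $t$ is $n$-blocked. The same holds for $u$ and $u^j$.
2. *Dichotomy:* either $t^i$ and $u^j$ have cost at most $2n$ and the same evaluated form, or both are $n$-blocked.
3. *Decomposition:* $t^i$ and $u^j$ are the same variable, or both abstractions, or both applications. The remaining steps form external valleys between their corresponding immediate subterms.

Terms can grow exponentially during evaluation, so they are stored as hash-consed graphs. Bound variables are de Bruijn indices and free variables are names. Equality is then equality of pointers. A *node operation* inspects a node, or creates one through a dictionary lookup.

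**Lemma 4.2** (Invariants). Consider terms obtained from the inputs by β-steps in weak contexts, by opening abstractions with fresh variables, and by taking components of applications.

1. *Height:* a β-step in a weak context increases the height by at most $N$.
2. *Cost:* on a term of height $h$, finding and performing a $\to_w$-step takes $O(h+N)$ node operations. Opening an abstraction takes $O(N)$.

**Theorem 4.3** (Implementation).

1. *Soundness:* if $\mathsf{Conv}_n(t,u)$ accepts, then $t=_\beta u$.
2. *Completeness:* if $t$ and $u$ have an external valley of length at most $n$, then $\mathsf{Conv}_n(t,u)$ accepts after at most $1+2n(n+1)N$ calls.

### 4.3 Complexity

**Lemma 4.4** (Cost of a successful run). If $t$ and $u$ have an external valley of length at most $n$, then $\mathsf{Conv}_n(t,u)$ takes $O(N^2n^6)$ node operations.

We have not tried to optimize the exponents. The checker runs $\mathsf{Conv}_n$ for $n=1,2,4,\dots$, interrupting each run when it exceeds the bound of Lemma 4.4. This gives the first main result.

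**Theorem 4.5** (CbV conversion is polynomial in the shortest valley). There is a checker that accepts every pair of terms having an external valley, in time polynomial in $N$ and in the length of the shortest such valley.

Weak valleys are external, so the theorem covers closed and open CbV. To obtain a decision procedure for normalizing terms, it suffices to interleave this checker with one based on normalization.

## 5 The Unrestricted Case

We now consider three more liberal reductions.

- *Weak β:* the rule $(\lambda x.t)\,u\mapsto t\{x{\leftarrow}u\}$, in weak contexts.
- *Strong CbV:* Plotkin's rule $(\lambda x.t)\,v\mapsto t\{x{\leftarrow}v\}$, in all contexts.
- *Full β:* the unrestricted rule, in all contexts.

### 5.1 Finding Valleys

**The Reduction.** Let $\varphi$ be a 3-CNF with variables $b_1,\dots,b_m$ and $k$ clauses. Put $\mathsf T:=\lambda p.\lambda q.p$ and $\mathsf F:=\lambda p.\lambda q.q$. For a literal $\ell$, let $\ell[p,q]$ be $b\,p\,q$ if $\ell=b$, and $b\,q\,p$ if $\ell=\neg b$. If the $j$-th clause is $\ell_1\vee\ell_2\vee\ell_3$, define

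$$E_0:=c,\qquad E_j:=\big(\lambda p.\ \ell_1[p,\ell_2[p,\ell_3[p,z]]]\big)\,E_{j-1}.$$

Under an assignment, $E_k$ returns the free variable $c$ if $\varphi$ holds, and $z$ otherwise. We compose these tests over all assignments:

$$H_m:=\lambda z.E_k,\qquad H_{i-1}:=\big(\lambda g.\lambda z.\ g\,\mathsf T\,\lceil g\,\mathsf F\,z\rceil\big)\,(\lambda b_i.H_i).$$

Here $\lceil s\rceil$ stands for $s$ in the case of weak β, and for $\lambda y.s\,y$ with $y$ fresh in the case of strong CbV. The instance is the pair $H_0\,a$, $H_0\,a'$, for distinct fresh variables $a$ and $a'$.

The term $H_0$ ignores its argument exactly when one of the $2^m$ composed tests does. A valley needs to expose only that test.

**Theorem 5.1** (Finding valleys is NP-hard). For each of the three reductions, the construction yields simply typed terms of bounded order and size $O(m+k)$ with the following properties.

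1. *Satisfiable case:* if $\varphi$ is satisfiable, they have a valley of length $2(3m+7k+1)$, made of terms of polynomial size.
2. *Unsatisfiable case:* otherwise they are not βη-convertible.

Consequently, unless P = NP, no checker accepts in time polynomial in $N$ and in the length and height of a valley. Under the Exponential Time Hypothesis, there is $\delta>0$ such that no checker accepts all pairs with a valley of length $n$ in time $2^{\delta n}N^{O(1)}$.

### 5.2 Checking Valleys

A valley is *described* by the positions of the redexes that it contracts. Verifying a description is not straightforward. An arbitrary strategy may copy abstractions whose bodies have already been reduced, so the invariant behind Lemma 4.2 fails. The common reduct may also be exponentially large.

**Theorem 5.2** (Checking valleys is polynomial). There is a randomized polynomial-time algorithm that takes two terms, two lists of positions, and a number $h$ in unary, and satisfies the following.

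1. *Completeness:* it always accepts if the lists describe a β-valley of height at most $h$ between the terms.
2. *Soundness:* it accepts with probability at most $1/2$ if the lists do not describe a β-valley between them.

The algorithm never builds the intermediate terms. It represents a subterm by the formal sum of the paths to its leaves, and computes these sums backwards and on demand. The key point is that the number of demanded positions grows only additively with each β-step.

**Corollary 5.3** (The exact price of search). For each of the three reductions, the following are equivalent.

1. P = NP.
2. Some checker accepts every pair having a valley, in time polynomial in $N$ and in the least sum of the length and height of such a valley.

For weak β, the height can be omitted.

## 6 Extensions

**Zig-zags.** Theorem 4.5 also holds for the shortest conversion made of external steps taken in either direction. By the diamond property, each peak of such a conversion can be cancelled or turned into a valley of two steps. Repeating this produces a valley that is no longer than the conversion.

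**Type Checking.** In a dependent type theory such as LF, let $P$ be a variable type family. The judgement $e:P\,(H_0\,a)\vdash e:P\,(H_0\,a')$ has a derivation of polynomial size if $\varphi$ is satisfiable, and no derivation otherwise. Unless P = NP, no type checker is therefore polynomial in the size of the smallest derivation.

**Refutations.** Theorem 4.5 concerns only positive answers, and this cannot be avoided. Say that two terms *clash* if they are distinct variables, or if they are rigid, with the same head and number of arguments, and two corresponding arguments clash. A *refutation* is a pair of $\to_w$-reductions ending in clashing terms.

**Proposition 6.1** (Refutations are hard to find). Unless P = NP, no algorithm both rejects only non-convertible pairs and rejects every pair having a refutation in time polynomial in $N$ and in the length of its shortest refutation.

**Removing the Height.** Reduction under abstraction can double the height in a constant number of steps. It can thereby expand a non-linear straight-line tree grammar in linearly many β-steps. Removing $h$ from Theorem 5.2 thus runs into the equality problem for these grammars. To our knowledge, the best upper bound for that problem is polynomial space [15]. We do not settle it.

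## 7 Conclusions

This paper measures conversion against the shortest valley rather than against normalization.

For call-by-value, that measure is reasonable. A deterministic checker matches the best choice of reductions up to a polynomial, from closed terms through to external strong evaluation.

For weak β, unrestricted strong CbV, and full β, a short valley can hide an NP witness. Unless P = NP, every heuristic has inputs with short valleys on which it is super-polynomially slow. A kernel that receives the positions of the redexes as hints can still verify any valley of polynomial length and height in randomized polynomial time.

# Technical Appendix

## A Proofs of Sect. 2 (evaluation)

**Proof of Lemma 2.1.**

*Harmony.* By induction on the term. Values are normal. An application is normal exactly when both components are normal and the left one is not an abstraction. By the induction hypothesis, this says that the application is inert.

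*Stability.* A step in an abstraction takes place in its body. A step in a rigid term takes place in an argument, since no application on its spine is a redex. An external context that is not weak begins with an abstraction or with a rigid spine, which gives the last claim.

*Diamond.* The nodes above the hole of an external context are abstractions and rigid applications, followed by the applications of a weak context. A redex is neither an abstraction nor rigid. Hence, if one external redex $(\lambda x.t)\,f$ strictly contained another, the inner one would be a weak redex of $\lambda x.t$ or of $f$. This contradicts harmony.

Distinct external redexes are therefore disjoint. Contracting one changes neither the abstractions above the other nor the head variables of the rigid terms above it. The other redex stays external, and stays weak if it was weak. The two steps commute. ∎

## B Proofs of Sect. 4 (call-by-value case)

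**Proof of Lemma 4.1.**

*Factorization.* By stability, a step that is not weak is never followed by a root step. So all steps up to the last root step are weak.

Before the first root step, the reduction acts on the two components of $t^0$ and turns them into fireballs. It therefore normalizes them, and the number of steps is the cost of $t^0$, which is thus at most $n$. The root step then produces $t^1$. Repeating the argument gives the claim.

*Decomposition.* A step that is not a root step preserves the top constructor, so $t^i$, $s$, and $u^j$ have the same one. An external step in an abstraction is an external step in its body.

Consider a non-root step in an application $a\,b$. If it is weak, it is a weak step in $a$ or in $b$. Otherwise $a\,b$ is rigid and the step is external in one of its arguments. For the last argument, this is an external step in $b$. For an earlier argument, it is an external step in the rigid term $a$.

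*Dichotomy.* We proceed by cases on $s$.

- *$s$ is a value.* Then $t^i$ and $u^j$ are values, and have no successor.
- *$s$ is a rigid application.* Write $t^i=a\,b$. Until the reduction from $t^i$ first reaches a rigid term, all its steps are weak. So $a$ weakly reduces to a rigid term. The fireball $\hat a$, if it exists, is a reduct of that term and is therefore rigid. Hence $t^i$ has no successor. The same holds for $u^j$.
- *$s$ is an application that is not rigid.* By stability, no term on the reductions from $t^i$ and $u^j$ is rigid or an abstraction, so all their steps are weak. Let $\gamma$ be the cost of $s$, and let $k_1,k_2\le n$ be the lengths of these two reductions. The costs of $t^i$ and $u^j$ are $\gamma+k_1$ and $\gamma+k_2$. If $\gamma\le n$, both are at most $2n$, and both evaluated forms equal that of $s$. If $\gamma>n$, both stages are $n$-blocked. ∎

**Proof of Lemma 4.2.** Call a subterm *proper* if it has no dangling index. The *skeleton* of a proper abstraction $\lambda.s$ is the set of positions $p$ of $s$ such that the subterms at $p$ and at all prefixes of $p$ are improper. It contains every occurrence of the bound variable. We show that every proper abstraction occurring in the terms considered has a skeleton of size at most $N$.

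This holds for the inputs. Both a weak β-step and an opening replace the bound variable of a proper abstraction by a proper term $w$. No index needs shifting, and only the nodes of the skeleton are rebuilt. A proper abstraction in the result falls into one of two cases.

- It already occurred in the body or in $w$.
- It sits at a position of the old skeleton. Its own skeleton is then contained in the old one, because $w$ is proper and proper subterms are left unchanged.

This proves the invariant.

*Height.* The bound variable occurs at depth less than $N$ in $s$. The result therefore has height at most $\max(\mathrm{height}(s),\,N+\mathrm{height}(w))$.

*Cost.* Each node stores its largest dangling index, if any, and whether it is a fireball. Both are computed when the node is created. To find a redex in a term that is not a fireball, descend into a component that is not a fireball for as long as there is one. By harmony this stops at a redex. Rebuilding the skeleton and the path to the root takes $O(N+h)$ operations. An opening rebuilds only the skeleton. ∎

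**Proof of Theorem 4.3.**

*Soundness.* Every stage and every evaluated form is a β-reduct of the original term, and $=_\beta$ is a congruence. The claim follows by induction on the recursion.

*Completeness.* Fix a valley of length at most $n$. We attach to each call a part of this valley that joins the two arguments of the call. The first call receives the whole valley.

Consider a call that does not accept at step 1 or 2, and let $i$ and $j$ be the numbers of root steps in its part. By factorization, $t^i$ and $u^j$ are among the computed stages. Since step 2 did not accept, the dichotomy says that both are $n$-blocked. No earlier stage is, so step 3 selects exactly $t^i$ and $u^j$. By decomposition, step 4 does not fail, and the remaining steps are distributed among the recursive calls. So no call fails, and it remains to bound their number.

Suppose that a call uses $k$ steps of its part to reach $t^i$ and $u^j$. By Lemma 4.2, these stages exceed the height of its arguments by at most $kN$. Descent then lowers the height by at least one. Along a branch of the recursion, the numbers $k$ sum to at most $n$. The inputs have height less than $N$, so the recursion has at most $(n+1)N$ levels.

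A call with an empty part accepts at step 1. The parts attached to one level are disjoint, so at most $n$ calls per level go further. Each of them makes at most two calls. The total is at most $1+2n(n+1)N$. ∎

**Proof of Lemma 4.4 and Theorem 4.5.** By the previous proof there are $O(n^2N)$ calls, and their arguments have height $O(nN)$. Each call performs $O(n^2)$ weak steps and $O(n^2)$ pointer comparisons. By Lemma 4.2, the terms it handles have height $O(n^2N)$, so each step costs $O(n^2N)$. The total is $O(N^2n^6)$ node operations, each of which takes polynomial time.

If the shortest external valley has length $n_0$, the checker accepts at the latest at the first power of two $n\ge\max(n_0,1)$. Interrupting a run does not affect soundness. ∎

## C Proofs of Sect. 5 (unrestricted case)

### C.1 Finding Valleys

**Proof of Theorem 5.1.** Let $A$ be a base type $o$ in the weak β version, and $o\to o$ in the strong CbV version. Give $a,a',c,z,p,q$ the type $A$, and give the $b_i$ the type $A\to A\to A$. Then every $H_i$ has type $A\to A$. The size bound is immediate. Full β contains both other reductions, so either version serves for it.

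We identify an assignment of $b_1,\dots,b_i$ with a substitution $\sigma$ of $\mathsf T$ and $\mathsf F$ for these variables.

*Evaluating the formula.* Let $\sigma$ be total and let $w$ be a term, which in the CbV version is a value. Evaluate $E_k\sigma\{z{\leftarrow}w\}$ from the inside out. Each clause takes one step to bind $p$ and two steps per literal. It returns the previous result if the clause holds, and $w$ otherwise.

After $7k$ steps we obtain $c$ if $\sigma$ satisfies $\varphi$, and $w$ otherwise. All these steps are in weak contexts. In the CbV version, all their arguments are values.

*Satisfiable case.* Fix a satisfying assignment, and let $\sigma_i$ be its restriction to $b_1,\dots,b_i$. We show by induction on $i$ that

$$H_0\,a\ \to^{3i}\ K_i\langle H_i\sigma_i\ w_i\rangle ,$$

where $a$ does not occur in the context $K_i$. In the weak β version $K_i$ is weak, and in the CbV version $w_i$ is a value.

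For $i=0$, take $K_0=\langle\cdot\rangle$ and $w_0=a$. For the inductive step, let $G:=\lambda b_i.H_i\sigma_{i-1}$. Two steps give

$$H_{i-1}\sigma_{i-1}\ w_{i-1}\ \to^2\ G\,\mathsf T\,\lceil G\,\mathsf F\,w_{i-1}\rceil .$$

- If $b_i$ is true, contract $G\,\mathsf T$. Put $K_i:=K_{i-1}$ and $w_i:=\lceil G\,\mathsf F\,w_{i-1}\rceil$.
- If $b_i$ is false, contract $G\,\mathsf F$. Put $K_i:=K_{i-1}\langle G\,\mathsf T\,\lceil\langle\cdot\rangle\rceil\rangle$ and $w_i:=w_{i-1}$.

Both choices preserve the stated properties. Finally, $H_m\sigma_m\,w_m$ reduces to $c$ in $7k+1$ steps. So $H_0\,a$ reduces in $3m+7k+1$ steps to $K_m\langle c\rangle$, which does not contain $a$. Renaming $a$ to $a'$ gives a reduction from $H_0\,a'$ to the same term.

Each inductive step adds $O(m+k)$ nodes to $K_i$ or to $w_i$, and the final phase makes $O(k)$ copies of $w_m$. All the terms therefore have polynomial size.

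*Unsatisfiable case.* We show by downward induction on $i$ that $H_i\sigma\,w=_{\beta\eta}w$, for all $w$ and all assignments $\sigma$ of $b_1,\dots,b_i$. For $i=m$ this is the evaluation of the formula. For the inductive step, with $G$ as above, two uses of the hypothesis give

$$G\,\mathsf T\,\lceil G\,\mathsf F\,w\rceil\ =_{\beta\eta}\ \lceil G\,\mathsf F\,w\rceil\ =_{\beta\eta}\ w .$$

The two terms are thus βη-convertible to the distinct normal forms $a$ and $a'$.

*Consequences.* Run a checker on the instance for the time it is allowed in the satisfiable case. It accepts if and only if $\varphi$ is satisfiable. A polynomial bound therefore gives P = NP.

The Exponential Time Hypothesis implies that, for some $\varepsilon>0$, 3-SAT is not solvable in time $2^{\varepsilon(m+k)}$ times a polynomial [14]. The valley has length $O(m+k)$, which gives the last claim. ∎

### C.2 Checking Valleys

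**Path Polynomials.** Positions are words over $\mathtt l,\mathtt r,\mathtt d$, denoting the two children of an application and the body of an abstraction. Label each free occurrence by its name. Label each bound occurrence by its distance, in edges, from its binder. A subtree keeps the labels that it has in the whole term.

For a subtree $s$, let $P_s[m,\delta]$ be the formal sum of the positions of length $m$ in $s$ that are leaves with label $\delta$. This is a homogeneous polynomial in three non-commuting variables, with coefficients in $\{0,1\}$. A tree is determined by its labelled leaves, so two terms are α-equivalent if and only if all their path polynomials agree.

**Lemma C.1** (Circuits for reducts). Given $t_0$, positions $\pi_1,\dots,\pi_n$, and $h$ in unary, a deterministic polynomial-time algorithm does one of the following.

1. It aborts.
2. It confirms that the positions define a β-reduction $t_0\to\dots\to t_n$ with $t_n$ of height at most $h$, and outputs non-commutative arithmetic circuits for the path polynomials of $t_n$.

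It does not abort if the positions define a reduction whose terms all have height at most $h$.

**Proof.** We define a memoized procedure $\mathsf{Node}(k,p)$, where $p$ is a position of $t_k$. It returns the constructor at $p$ and gates for the non-zero path polynomials of the subtree at $p$.

The circuits use only sums and products, so we know exactly which polynomials are zero. The algorithm aborts if it meets a position longer than $h$, or a non-zero polynomial whose index $m$ or numeric label $\delta$ exceeds $h$. For $k=0$, the answer is read off $t_0$.

*One step.* Let $k\ge1$ and $\pi:=\pi_k$. Before any call at level $k$, we walk down $\pi$ with $\mathsf{Node}(k-1,\cdot)$, and abort unless we find a redex $(\lambda x.M)\,U$ there. The body $M$ is at $\pi\mathtt{ld}$ and the argument $U$ is at $\pi\mathtt r$.

A leaf at depth $m$ of $M$ is an occurrence of $x$ exactly when its label is $m+1$. If its label is a larger number, its binder is above the redex and the step decreases the label by 2. If $U$ is placed at depth $j$ of the contractum, a leaf at depth $m$ of $U$ with label $\delta$ receives the label

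$$\mathrm{sh}_j(m,\delta):=\begin{cases}\delta&\text{if $\delta$ is a name or }\delta\le m,\\ \delta-1+j&\text{otherwise.}\end{cases}$$

The call $\mathsf{Node}(k,p)$ distinguishes three cases.

1. *Neither of $p$ and $\pi$ is a prefix of the other.* Return $\mathsf{Node}(k-1,p)$.

2. *$p$ is a proper prefix of $\pi$.* The constructor is that of $\mathsf{Node}(k-1,p)$. Call $\mathsf{Node}(k,\cdot)$ on the children of $p$, and use
$$P_{\lambda.s}[m+1,\delta]=\mathtt d\,P_s[m,\delta],\qquad P_{s\,s'}[m+1,\delta]=\mathtt l\,P_s[m,\delta]+\mathtt r\,P_{s'}[m,\delta].$$

3. *$p=\pi q$.* Call $\mathsf{Node}(k-1,\pi\mathtt{ld}q')$ on the prefixes $q'$ of $q$ in increasing order, stopping at an occurrence of $x$.
   - *An occurrence is found at $q'$, with $q=q'q''$.* Return $\mathsf{Node}(k-1,\pi\mathtt rq'')$, moving each polynomial from index $(m,\delta)$ to index $(m,\mathrm{sh}_{|q'|}(|q''|+m,\delta))$.
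   - *No occurrence is found.* Let $s$ be the subtree of $M$ at $q$, and let $j:=|q|$. The constructor is that of $s$. Obtain the polynomials of $U$ from $\mathsf{Node}(k-1,\pi\mathtt r)$. Each new polynomial is the sum of the following contributions to its index:
     - $P_s[m,\delta]$ contributes to $(m,\delta)$ if $\delta$ is a name or $\delta\le j+m$;
     - $P_s[m,\delta]$ contributes to $(m,\delta-2)$ if $\delta>j+m+1$;
     - $P_s[m,j+m+1]\cdot P_U[m',\delta']$ contributes to $(m+m',\mathrm{sh}_{j+m}(m',\delta'))$.

These cases transcribe substitution, so the answers are correct. The output is $\mathsf{Node}(n,\epsilon)$. Each call adds polynomially many gates and makes $O(h)$ direct calls.

*Number of calls.* Let $Q_k$ be the prefix closure of the set of positions at which $\mathsf{Node}(k,\cdot)$ is called. Let $I_k$ be the number of its elements that are not leaves of $t_k$. Every element other than the root is a child of such an element, so $|Q_k|\le 2I_k+1$.

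Call a position of $t_k$ *exceptional* if it is the root, a prefix of $\pi_{k+1}\mathtt{ld}$ or $\pi_{k+1}\mathtt r$, a prefix of $\pi_k$, or a child of a prefix of $\pi_k$. There are $O(h)$ exceptional positions. All of $Q_n$ is exceptional, so $I_n=O(h)$.

Each position of $t_k$ is a copy of exactly one position of $t_{k-1}$, its *origin*, and the two have the same constructor. We claim that every non-exceptional, non-leaf element of $Q_{k-1}$ is the origin of a non-leaf element of $Q_k$. Such an element arises from case 1 or case 3 at level $k$.

- In case 1, it is a prefix of $p$ that is incomparable with $\pi$, and it is its own origin.
- In case 3, a non-leaf $\pi\mathtt{ld}q'$ is the origin of the prefix $\pi q'$ of $p$.
- Also in case 3, a position $\pi\mathtt rq_0$, with $q_0$ a prefix of $q''$, is the origin of the prefix $\pi q'q_0$ of $p$.

Hence $I_{k-1}\le I_k+O(h)$. It follows that $|Q_k|=O((n+1)h)$ for every $k$, and the total time is polynomial. ∎

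**Proof of Theorem 5.2.** Apply Lemma C.1 to both sides, and reject if either run aborts. It remains to compare polynomially many pairs of polynomials, which have degree at most $h$ and are given by circuits.

We use Bogdanov and Wee's test [8]. A non-zero non-commutative polynomial of degree less than $2d$ is not an identity of $d\times d$ matrices [11]. Take $d=\lfloor h/2\rfloor+1$ and a field of characteristic 2 with at least $2h$ elements. The coefficients are in $\{0,1\}$, so distinct path polynomials remain distinct over this field.

Evaluate all the circuits at three random $d\times d$ matrices, and accept if the corresponding values agree. Equal polynomials always agree. If some pair differs, then an entry of the difference is a non-zero commutative polynomial of degree at most $h$ in the matrix entries. By the Schwartz–Zippel lemma [16], it vanishes with probability at most $1/2$. ∎

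**Proof of Corollary 5.3.** Theorem 5.1 shows that (2) implies (1).

Assume P = NP, and consider the following predicate of $t$, $u$, and $n$ in unary:

> There exist two lists of at most $n$ positions, each of length at most $n$, that the algorithm of Theorem 5.2 accepts with $h=n$ for all of its random choices.

This predicate is in $\Sigma_2^p$, hence in P. It holds if $t$ and $u$ have a β-valley of length and height at most $n$. If it holds, then $t=_\beta u$. Testing it for $n=1,2,3,\dots$ gives the required checker, since a valley for any of the three reductions is a β-valley.

By Lemma 4.2, a weak β-valley of length $n$ has height at most $(n+1)N$. The height can therefore be omitted in that case. ∎

## D Proofs of Sect. 6 (extensions)

**Proof of Proposition 6.1.** With $E_k$ as in Sect. 5.1 and a fresh variable $x$, define

$$J_m:=E_k\{z{\leftarrow}a\},\qquad J_{i-1}:=\big(\lambda g.\ x\,(g\,\mathsf T)\,(g\,\mathsf F)\big)\,(\lambda b_i.J_i).$$

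Let $t:=J_0$ and $u:=J_0\{c{\leftarrow}a\}$. Both normalize to a complete binary tree of applications of $x$, with one leaf per assignment. In $u$, every leaf is $a$. In $t$, a leaf is $c$ if its assignment satisfies $\varphi$, and $a$ otherwise.

If $\varphi$ is unsatisfiable, the two terms are convertible.

If $\varphi$ is satisfiable, follow a satisfying assignment on both sides. This takes two weak steps per variable, and $7k$ weak steps at the leaf. It exposes $c$ and $a$ at the same position, which is reached through arguments of $x$ only. So there is a refutation of length $2(2m+7k)$.

An algorithm as in the statement, run for the corresponding polynomial time, would decide 3-SAT. ∎
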